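\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\begin{document}
\title{Symmetry Breaking by the Light-Front Zero-Mode Constraint\\ (Discretized Formulation with Unlimited Particle Number)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operator constraint on the zero mode of discretized light-front $\phi^4$ theory in $1+1$ dimensions is studied for any number $M$ of modes, with no limit on the number of particles. Let $g=4\pi\mu^2/\lambda$ and $h=1+\frac12+\dots+\frac1M$. For symmetric ordering we prove that there is exactly one solution of polynomial growth when $g\ge(3-\sqrt3)h$, and that symmetry-breaking solutions branch from it at some $g>h$. For $g<h$ the solutions that minimize the trace of the Hamiltonian obey $h-g<4\pi\langle\phi\rangle^2\le 2h-g$. In the infinite volume limit they break the symmetry at {\em every} coupling, their order parameter diverges, and their zero mode fails to commute with the nonzero modes. Reordering the factors does not help. Every ordering either has such divergent solutions or gives exactly the tree-level expectation value.
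\end{abstract}

\section*{ }

{\bf 1.} In Dirac's front form of dynamics \cite{Dirac}, and in its discretized version (DLCQ) \cite{PB}, all quanta carry positive longitudinal momentum and the vacuum is the Fock vacuum. An expectation value of a scalar field must then come from its zero mode, which a nonlinear constraint ties to the other modes \cite{MY}. At tree level this constraint reproduces the usual symmetry breaking \cite{HKW,Sri}. Srivastava \cite{Sri} derived it by the standard Dirac procedure and showed that the Dirac bracket of the zero mode with the other modes vanishes in infinite volume. He expected the renormalized constraint to describe also the phase transition that occurs at large coupling when $\mu^2>0$.

We examine here what the operator constraint gives when it is imposed in the box and the volume is then sent to infinity. The potential is $\frac12\mu^2\phi^2+\frac14\lambda\phi^4$, and we keep $M$ modes with arbitrary occupation numbers. Put $g=4\pi\mu^2/\lambda$ and $h=\sum_{n\le M}1/n$. Let $g_c$ be the supremum of the $g$ at which a solution of polynomial growth has $\langle\phi\rangle\ne0$. For the customary symmetric ordering we prove
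\begin{equation}\label{main}
h<g_c\le(3-\sqrt3)\,h\qquad\text{for every }M .
\end{equation}
For $g<h$ we construct solutions with $h-g\le4\pi\langle\phi\rangle^2\le2h-g$ whose symmetry-breaking part changes sign whenever a particle is added. The solutions that minimize the trace of the Hamiltonian are of this kind. Since $h\sim\ln M$, the critical value of $\lambda/\mu^2$ tends to zero and the order parameter diverges like $\sqrt{\ln M}$.

We also treat all other orderings of the factors in the constraint. The outcome is decided by the weight of the single term in which the zero mode stands between $a_n$ on the left and $a_n^\dagger$ on the right. If this weight is positive, the divergent solutions are present. If it is zero, the expectation value has no quantum corrections at all. The precise statements are (A)--(E) below.

The closest earlier work is that of Bender, Pinsky, van de Sande and Hiller. For one mode, ref.~\cite{I} obtained the value $3-\sqrt3$ and the corresponding null vector from the linearized equation, and followed the nonlinear branch numerically. It left the many-mode problem and the role of the ordering open. Ref.~\cite{II} introduced the even--odd decomposition used below. It found a logarithmic growth of $g_c$, analytically in a one-particle truncation and numerically in larger ones, and the alternating signs are visible in its numerical matrices. Ref.~\cite{III} supported this growth by further numerical fits and traced the breaking to the terms in which the zero mode stands between two oscillators. It found no satisfactory renormalization. Other approximations to the same equation gave a {\em finite} critical coupling \cite{finite}. Eq.~(\ref{main}) decides between these findings without any truncation in particle number. Recent DLCQ work uses the constraint perturbatively, to improve convergence \cite{recent}. A different approach replaces the zero modes by an effective Hamiltonian \cite{eff}, and is not affected by our results.

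Our tools are a fixed point argument of Hartman--Stampacchia type \cite{HS}, the operator form of the Perron--Frobenius argument \cite{Gross}, and bifurcation from a simple eigenvalue \cite{CR}. They apply because, after multiplication by $(-1)^N$, the symmetry-breaking part of the full nonlinear constraint preserves positivity.

\section*{ }

{\bf 2.} We take the Lagrangian $\int dx\,[\dot\phi\phi'-V(\phi)]$ with $V$ as above and $\lambda>0$. The field has period $L$ in $x\equiv x^-$. The Dirac procedure gives canonical oscillators for the nonzero modes, the Hamiltonian $H=\int dx\,V(\phi)$, and the constraint $\int dx\,V'(\phi)=0$ \cite{MY,Sri}. We keep a finite nonempty set $\cA$ of positive mode numbers with largest element $M$, the usual choice being $\{1,\dots,M\}$. All mode sums run over $\cA$. We write
\begin{gather}
\sqrt{4\pi}\,\phi(x)=X+\sum_n\frac1{\sqrt n}\left(a_ne^{-2\pi inx/L}+a_n^\dagger e^{2\pi inx/L}\right),\qquad [a_n,a_m^\dagger]=\delta_{nm},\\
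h=\sum_n\frac1n,\qquad S=\sum_n\frac{a_n^\dagger a_n}{n},\qquad
T=3\sum_{p,q,p+q\in\cA}\frac{a_{p+q}^\dagger a_pa_q+a_p^\dagger a_q^\dagger a_{p+q}}{\sqrt{pq(p+q)}} .
\end{gather}
The classical constraint is $gX+X^3+6SX+T=0$, and only its third term needs ordering. By an {\em ordering} we mean a Hermitian average, with nonnegative weights independent of $n$, of the six permutations of $X,a_n^\dagger,a_n$. After the usual tadpole subtraction the constraint becomes
\begin{gather}
C(X)\equiv gX+X^3+\cL X+T=0,\label{C}\\
\cL X=\alpha\{S,X\}+\sum_n\frac1n\left(\beta\,a_n^\dagger Xa_n+\gamma\,a_nXa_n^\dagger\right)-\gamma hX ,\label{L}
\end{gather}
with $\alpha,\beta,\gamma\ge0$ and $2\alpha+\beta+\gamma=6$. Braces denote the anticommutator, and the subtraction is fixed by $\cL1=6S$. Symmetric ordering is $(\alpha,\beta,\gamma)=(2,1,1)$, and then (\ref{C}) is eq.~(2.8) of \cite{III}, with the same $g$. Where we say so, negative weights are also allowed.

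The zero mode commutes with the momentum $\sum_n n\,a_n^\dagger a_n$. It is therefore a sequence of Hermitian matrices $X_K$ on the finite-dimensional spaces $\cF_K$ of momentum $K$. All unknown operators below are of this form. The block $K$ of (\ref{C}) involves only the blocks $K-M,\dots,K+M$. The order parameter is the vacuum block,
\[
v=X_0=\sqrt{4\pi}\,\langle0|\phi|0\rangle .
\]
By a {\em solution} we always mean one for which the operator norm $\|X_K\|$ grows at most polynomially in $K$. This excludes the doubly exponential sequences that were also discarded in \cite{I}. Let $B_s$ be the real Banach space with norm $|X|_s=\sup_K(K+1)^{-s}\|X_K\|$. Each $a_n$ has norm at most $\sqrt K$ on $\cF_K$, so
\begin{equation}\label{growth}
|gX+\cL X+T|_{3/2}\le c\,(|X|_{1/2}+1).
\end{equation}
Constants $c$ may depend on $\cA$ and on the weights, and are locally uniform in $g$.

Let $N$ be the particle number and $\Pi=(-1)^N$. We decompose
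\begin{equation}
X=Z+\Pi P,\qquad Z=\tfrac12(X-\Pi X\Pi),\qquad P=\tfrac12\{\Pi,X\}.
\end{equation}
Thus $Z$ is odd (it anticommutes with $\Pi$), $P$ is even, $Z_0=0$ and $P_0=v$. Since $T$ is odd, the reflection $X\to-\Pi X\Pi$, which is $P\to-P$, maps solutions to solutions. A solution is {\em symmetric} if $P=0$. Using $\Pi Z=-Z\Pi$ and $\Pi a_n=-a_n\Pi$ we find
\begin{multline}\label{even}
\tfrac12\{\Pi,C(X)\}=(g-\gamma h)P+P^3+\{\alpha S+Z^2,P\}\\
-ZPZ-\sum_n\frac1n\left(\beta\,a_n^\dagger Pa_n+\gamma\,a_nPa_n^\dagger\right).
\end{multline}
For $P\ge0$ and $\beta,\gamma\ge0$, every term subtracted in the second line is nonnegative, {\em whatever $Z$ may be}.

Suppose that (\ref{even}) vanishes, that $P\ge0$, and that $P\psi=0$ for a nonzero $\psi\in\cF_K$. The expectation value in $\psi$ gives $\beta Pa_n\psi=\gamma Pa_n^\dagger\psi=0$ for all $n$. Some product of the $a_n$ takes $\psi$ to a nonzero multiple of the vacuum, and the $a_n^\dagger$ generate all states from the vacuum. Hence
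\begin{equation}\label{irr}
\beta,\gamma>0,\quad P\ge0\qquad\Longrightarrow\qquad P=0\ \text{ or }\ P>0,
\end{equation}
where $P>0$ means that every block is positive definite. The same holds if $P^3$ in (\ref{even}) is replaced by a multiple of $P$.

\medskip
We now construct solutions. Fix an ordering, let $g<\gamma h$, and put $v_0=\sqrt{\gamma h-g}$. For the moment set $X_K=0$ for $K>J$ and drop those blocks of (\ref{C}). Choose $R>v_0+1$ with $R^3>c(R+1)$, where $c$ is the constant in (\ref{growth}). The conditions
\begin{equation}\label{D}
\|X_K\|\le R\sqrt{K+1},\qquad P\ge0,\qquad v\ge v_0
\end{equation}
define a compact convex set $D$ that contains $(v_0+1)\Pi$. For $\epsilon>0$ put $C_\epsilon(X)=C(X)+\epsilon\,(X-(v_0+1)\Pi)$. For $X\in D$ and a unit vector $\psi\in\cF_K$ we have three facts.
\begin{itemize}
\item If $X\psi=\pm R\sqrt{K+1}\,\psi$, then $\pm\langle\psi|C_\epsilon(X)|\psi\rangle>0$, by (\ref{growth}).
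\item If $P\psi=0$, then $\langle\psi|\{\Pi,C_\epsilon(X)\}|\psi\rangle<0$, by (\ref{even}).
\item If $v=v_0$, then $C_\epsilon(X)_0=-\gamma\sum_n n^{-1}\langle0|a_nPa_n^\dagger|0\rangle-\epsilon<0$.
\end{itemize}
A nonnegative matrix stays nonnegative when we add a small positive multiple of a Hermitian matrix that is positive definite on its kernel. So $X-tC_\epsilon(X)\in D$ for small $t>0$.

Let $\pi_D$ be the nearest-point projection on $D$ for the scalar product $(X,Y)=\Tr XY$. By Brouwer's theorem the map $X\mapsto\pi_D(X-C_\epsilon(X))$ has a fixed point. At that point $(C_\epsilon(X),X'-X)\ge0$ for all $X'\in D$. The choice $X'=X-tC_\epsilon(X)$ gives $C_\epsilon(X)=0$.

We let $\epsilon\to0$ and $J\to\infty$ along a sequence on which every block converges. Each block of (\ref{C}) contains finitely many unknowns, so the limit is a solution obeying (\ref{D}). The map $C$ also preserves the odd operators. The same argument in that subspace, with $\epsilon=0$ and only the first condition in (\ref{D}), gives a symmetric solution for any $g$ and any real weights. We have proved:

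\medskip\noindent
{\bf (A)} {\em A symmetric solution in $B_{1/2}$ always exists. For every ordering and every $g<\gamma h$ there is also a solution with $P\ge0$ and $v\ge\sqrt{\gamma h-g}$.}

\medskip
For uniqueness and upper bounds we allow real weights subject to
\begin{equation}\label{dom}
2\alpha>|\beta|+|\gamma| ,
\end{equation}
which holds for symmetric ordering. Put $Q_WY=W^2Y+WYW+YW^2$. Direct expansion and the Schwarz inequality give, in each block,
\begin{equation}\label{cube}
(W+\tfrac12Y)^3-(W-\tfrac12Y)^3=Q_WY+\tfrac14Y^3,\qquad \Tr YQ_WY\ge\Tr W^2Y^2 .
\end{equation}
Consider any equation of the form
\begin{equation}\label{lin}
(g+\cL+Q_W)Y+\xi Y^3=G,\qquad\xi\ge0 .
\end{equation}
Let $y_K=\|Y_K\|$ and $\bar y_K=\max_{|j|\le M}y_{K+j}$. Take a unit $\psi\in\cF_K$ with $Y\psi=\pm y_K\psi$, and put $s=\langle\psi|S|\psi\rangle$, so that $s\ge K/M^2$. Since $\pm\langle\psi|Q_WY|\psi\rangle\ge y_K\|W\psi\|^2\ge0$, the expectation value of (\ref{lin}) gives
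\[
(g-\gamma h+2\alpha s)\,y_K\le\big(|\beta|s+|\gamma|(s+h)\big)\,\bar y_K+\|G_K\| .
\]
By (\ref{dom}) there are $\theta<1$ and $K_0$, independent of $W$, such that
\begin{equation}\label{max}
y_K\le\theta\,\bar y_K+c\,\|G_K\|/(K+1),\qquad K\ge K_0 .
\end{equation}
If $G=0$, iteration gives $y_K\le\theta^{\lfloor(K-K_0)/M\rfloor}\max_{K'\le2K}y_{K'}$. Polynomial growth of $Y$ then implies {\em exponential decay}. For general $G$, choose $K_1\ge K_0$ with $\theta\sqrt{1+M/(K_1+1)}<1$. Then (\ref{max}) gives
\begin{equation}\label{apriori}
|Y|_{1/2}\le c\,\Big(|G|_{3/2}+\max_{K\le K_1}y_K\Big),\qquad Y\in B_{1/2}.
\end{equation}
The normalization $2\alpha+\beta+\gamma=6$ was not used in these estimates.

By (\ref{cube}), the difference $Y$ of two solutions obeys (\ref{lin}) with $G=0$ and $\xi=\frac14$, so it decays exponentially. By (A) every solution then lies in $B_{1/2}$. Eqs.~(\ref{C}) and (\ref{growth}) give $|X|_{1/2}^3\le c(|X|_{1/2}+1)$, so the solutions are bounded in $B_{1/2}$, locally uniformly in $g$.

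The dimension of $\cF_K$ grows polynomially, so we may take traces with $Y$. Define
\begin{equation}\label{kappa}
b=\frac{\beta+\gamma}2,\quad \rho=\alpha+\sqrt{\alpha^2-b^2},\quad r=\frac b\rho,\quad \kappa=\gamma+\alpha-\sqrt{\alpha^2-b^2}.
\end{equation}
Then $\rho(1+r^2)=2\alpha$ and $\kappa=\gamma+\rho r^2$. For each mode, in the Hilbert--Schmidt norm,
\[
\|aY+rYa\|_2^2=(1+r^2)\Tr a^\dagger aY^2+2r\Tr Ya^\dagger Ya+r^2\Tr Y^2 .
\]
Comparison with (\ref{L}) gives the identity
\begin{equation}\label{square}
(Y,\cL Y)=\rho\sum_n\frac1n\|a_nY+rYa_n\|_2^2-\kappa h\Tr Y^2 .
\end{equation}
Pairing the equation for the difference with $Y$ now yields $0\ge(g-\kappa h)\Tr Y^2+\frac14\Tr Y^4$. Hence $Y=0$ if $g\ge\kappa h$.

Finally, $2\Pi P$ is the difference between a solution and its reflection. So $P$ decays, and $p=\sup_K\|P_K\|$ is attained. Take a unit $\psi$ in one block with $P\psi=\pm p\psi$, let $s$ be as before, and put $z=\|Z\psi\|^2$. If $p>0$, eq.~(\ref{even}) gives
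\[
g-\gamma h+p^2+2\alpha s+2z\le z+|\beta|s+|\gamma|(s+h).
\]
Using (\ref{dom}) once more we arrive at:

\medskip\noindent
{\bf (B)} {\em Assume (\ref{dom}). Any two solutions at the same $g$ differ by an operator that decays exponentially in $K$. For $g\ge\kappa h$ the solution is unique, and hence symmetric. Every solution with $P\ne0$ obeys $v^2\le\|P\|^2\le(\gamma+|\gamma|)h-g$.}

\medskip\noindent
For symmetric ordering $\kappa=3-\sqrt3$ and $r=2-\sqrt3$.

\section*{ }

{\bf 3.} We next ask which solutions are stable and how the broken ones first appear. Until (D) we take $\beta=\gamma=b$ with $0<b<\frac32$. This includes symmetric ordering and implies (\ref{dom}). The constraint is then the stationarity condition of
\begin{equation}\label{formal}
\Tr\left[\tfrac12X(g+\cL)X+\tfrac14X^4+TX\right].
\end{equation}
For symmetric ordering this is the $X$-dependent part of $(16\pi^2/\lambda L)\Tr H$, tadpole subtraction included. The trace need not converge, so we subtract its value at a fixed symmetric solution $\bar Z$ and define the {\em traced energy}
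\begin{equation}\label{E}
E(\bar Z+Y)=\tfrac12(Y,(g+\cL)Y)+\tfrac14\sum_K\Tr\left[(\bar Z+Y)^4-\bar Z^4-4\bar Z^3Y\right]_K .
\end{equation}
Because $\bar Z\in B_{1/2}$, this is finite on the Hilbert space $\cY$ defined by $\sum_K(K+1)\Tr Y_K^2<\infty$. By (B), all solutions lie in $\bar Z+\cY$.

Each block of the second term of (\ref{E}) equals $\int_0^1\Tr Y[(\bar Z+tY)^3-\bar Z^3]\,dt$. By (\ref{cube}) this is at least $\frac1{16}\Tr Y_K^4$. Also $2|\Tr Ya^\dagger Ya|\le\Tr(2a^\dagger a+1)Y^2$, so that
\[
(Y,\cL Y)\ge(6-4b)\Tr SY^2-2bh\Tr Y^2 .
\]
The quadratic term therefore controls all but finitely many blocks, and the quartic term controls the rest. So $E$ is bounded below and its minimizing sequences are bounded in $\cY$. The form $(Y,(\cL+2bh+1)Y)$ is the square of an equivalent norm on $\cY$, and $\cY$ is compactly embedded in the Hilbert--Schmidt operators. Together with Fatou's lemma for the second term, this makes $E$ weakly lower semicontinuous. A minimizer thus exists. Varying one block at a time shows that it is a solution.

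By reflection symmetry $E$ contains no terms odd in $P$. Explicitly,
\begin{gather}
E(Z+\Pi P)=E(Z)+\tfrac12q_Z(P)+\tfrac14\Tr P^4,\label{split}\\
q_Z(P)=\Tr(g-bh+2\alpha S+2Z^2)P^2-\Tr PZPZ-2b\sum_n\frac1n\Tr Pa_n^\dagger Pa_n .\label{q}
\end{gather}
Let $P=P_+-P_-$ be the splitting into positive and negative parts, and $|P|=P_++P_-$. Then
\[
q_Z(P)-q_Z(|P|)=4\Tr P_+ZP_-Z+4b\sum_n\frac1n\Tr\left(P_+a_n^\dagger P_-a_n+P_-a_n^\dagger P_+a_n\right),
\]
and each trace on the right is nonnegative. If $Z+\Pi P$ is a minimizer, so is $Z+\Pi|P|$, and all these traces vanish. Thus $P_\mp a_nP_\pm=0$, and by (\ref{irr}) either $P=0$ or $|P|>0$. In the second case the ranges of $P_+$ and $P_-$ are orthogonal complements in each block, and each range is invariant under all $a_n$. A nonzero invariant range contains the vacuum, so only one of the two is nonzero. Hence $P>0$ or $P<0$.

The second derivative of $E$ with respect to the vacuum block is
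\begin{equation}\label{vac2}
\partial^2E/\partial v^2=g-bh+3v^2 .
\end{equation}
For $g<bh$ this excludes $P=0$ at a minimizer. The vacuum block of (\ref{even}) reads $v(v^2+g-bh)=b\sum_nn^{-1}\langle0|a_nPa_n^\dagger|0\rangle$, and its right side has the sign of $v$. With (B) we obtain:

\medskip\noindent
{\bf (C)} {\em The traced energy attains its minimum. Every minimizer is a solution with $P=0$, $P>0$ or $P<0$. For $g<bh$ all symmetric solutions are unstable, and every minimizer obeys $bh-g<v^2\le2bh-g$.}

\medskip
To locate the onset of the breaking, let $Z$ be a symmetric solution and let $A_Z=g+\cL+Q_Z$ be the Hessian of $E$ there. Its quadratic form is closed on $\cY$ and has discrete spectrum. Let $e$ be the lowest eigenvalue. Since $A_Z$ preserves the even and the odd operators, consider a lowest eigenvector $Y$ of either parity. In both cases $|Y|$ is even.

For $F=Z$ or $a_n$ we have $|\Tr YF^\dagger YF|\le\Tr|Y|F^\dagger|Y|F$, and therefore $(Y,A_ZY)\ge q_Z(|Y|)$. So $\Pi|Y|$ is also a lowest eigenvector, and (\ref{irr}) gives $|Y|>0$. In particular $Y_0\ne0$. This rules out odd $Y$. It also rules out two independent even eigenvectors, since some combination of them would have $Y_0=0$. Thus $e$ is simple, its eigenvector is $Y=\Pi|Y|$, and all odd eigenvalues exceed it. Moreover
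\begin{equation}\label{ebounds}
g-\kappa h+\frac{\Tr Z^2Y^2}{\Tr Y^2}\le e<g-bh .
\end{equation}
The left inequality follows from (\ref{cube}) and (\ref{square}). For the right one we use the trial operator $|0\rangle\langle0|$, which is not a multiple of $Y$.

We also regard $A_Z$ as a bounded map $B_{1/2}\to B_{3/2}$. By (\ref{apriori}) it has closed range and a finite-dimensional kernel. The same is true of $\tau A_Z+(1-\tau)(1+\alpha\{S,\cdot\})$ for $0\le\tau\le1$. At $\tau=0$ this map has the bounded inverse $G\mapsto\int_0^\infty e^{-t}e^{-t\alpha S}Ge^{-t\alpha S}dt$. The index is constant on a norm-continuous path of such operators \cite[Ch.~IV, \S5]{Kato}. So $A_Z$ has index zero, both on the whole space and on the odd subspace. By (\ref{max}) its eigenvectors in $B_{1/2}$ decay exponentially, and hence coincide with those of the quadratic form.

As long as $e\ge0$, then, $A_Z$ is invertible on the odd operators. The implicit function theorem continues $Z$ analytically in $g$, and locally uniquely among symmetric solutions. We start from the unique solution at $g>\kappa h$, where $e>0$. Let $(g_*,\infty)$ be the largest interval on which it continues with $e\ge0$. By (\ref{ebounds}), $g_*\ge bh$.

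Along some sequence $g_j\downarrow g_*$ all blocks of $Z(g_j)$ converge to those of a symmetric solution. Estimate (\ref{apriori}), with $G=(g_*-g_j)Z(g_j)$, turns this into convergence in $B_{1/2}$. The limit therefore has $e\ge0$, and the branch continues analytically through $g_*$. A simple isolated eigenvalue of an analytic family of closed forms with fixed domain is analytic \cite[Ch.~VII, \S4]{Kato}. Since $e(g)$ is not identically zero, the definition of $g_*$ forces it to {\em change sign} there.

Let $Y_*$ be the null vector at $g_*$, normalized to $(Y_*)_0=1$. Consider the equation
\begin{equation}\label{LS}
t^{-1}C\big(Z(g)+t(Y_*+w)\big)=\eta\,(Y_*+w)
\end{equation}
for a real number $\eta$ and a $w\in B_{1/2}$ with $w_0=0$. Its left side is a polynomial in $t$, and it holds at $g=g_*$, $t=\eta=0$, $w=0$. Its derivative in $(w,\eta)$ at that point is $(w,\eta)\mapsto A_Zw-\eta Y_*$. This map has index zero. It is injective, since pairing with $Y_*$ gives $\eta=0$, after which $w_0=0$ gives $w=0$.

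Hence (\ref{LS}) has an analytic solution $w(g,t)$, $\eta(g,t)$. At $t=0$ it is the eigenvalue equation, so $\eta(g,0)=e(g)$ near $g_*$. Because $e$ changes sign, for every small $t$ there is a $g(t)$ with $\eta(g(t),t)=0$ and $g(t)\to g_*$ as $t\to0$. This gives a solution of the constraint with $v=t$.

If $T\ne0$, then $Z\ne0$, and (\ref{ebounds}) gives $bh<g_*<\kappa h$. The case $T=0$ occurs when no element of $\cA$ is a sum of two elements, for example when there is one mode or when all modes are odd. Then $Z(g)=0$, and (\ref{square}) gives $e=g-\kappa h$ and $Y_*=(-r)^N$. Pairing (\ref{LS}) with $Y_*$ gives $\eta=g-\kappa h+t^2\Tr Y_*^4/\Tr Y_*^2+O(t^4)$, where the traces are products of geometric series. We conclude:

\medskip\noindent
{\bf (D)} {\em The weak-coupling solution continues analytically down to a point $g_*$ at which it becomes unstable, and $bh<g_*\le g_c\le\kappa h$. Solutions with every sufficiently small $v\ne0$ branch from it there. We have $g_*=\kappa h$ if and only if $T=0$. In that case the branch is}
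\begin{equation}\label{curve}
g=\kappa h-(1+r^2)^{-|\cA|}\,v^2+O(v^4).
\end{equation}

With $b=1$ this proves (\ref{main}). For $M=3$ it gives $1.83<g_*<2.33$, and the three-particle computation of \cite{II} gave $2.301$. For one mode the coefficient of $v^2$ in (\ref{curve}) is $(2+\sqrt3)/4\approx0.933$, while the parabola fitted to the numerical curve in \cite{I} has $0.9177$.

\medskip
We can now take the {\em infinite volume limit}, with $\cA=\{1,\dots,M\}$ and any ordering. The length $L$ has dropped out of (\ref{C}). A cutoff $\Lambda$ on the longitudinal momentum means $M\approx\Lambda L/2\pi$. So $L\to\infty$ sends $M$ and $h$ to infinity even at fixed $\Lambda$. The vacuum block of (\ref{C}) is the exact relation
\begin{equation}\label{sum}
v\,(g+v^2)=\gamma\sum_n\frac1n\,\langle0|[X,a_n]\,a_n^\dagger|0\rangle .
\end{equation}
Every correction to the tree-level equation thus comes from the commutator of the zero mode with the other modes.

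Suppose first that $\gamma>0$. Any fixed $g$ is below $\gamma h$ for large $M$, and (A) applies. For these solutions $\langle0|a_nXa_n^\dagger|0\rangle=-\langle0|a_nPa_n^\dagger|0\rangle\le0$. Hence every normalized wave packet $a_f=\sum_nf_na_n$ satisfies
\begin{equation}\label{comm}
\langle0|[X,a_f]\,a_f^\dagger|0\rangle\ge v\ge\sqrt{\gamma h-g}.
\end{equation}
The commutator grows with the volume, although the classical bracket tends to zero \cite{Sri}.

Suppose next that $\gamma=0$. Then (\ref{sum}) is the tree-level equation, for every $M$. For the ordering $(3,0,0)$ and $g>0$ we can say more, even with all modes kept. The blocks decouple, and in each of them (\ref{formal}) is strictly convex and coercive, so the solution is unique. Writing the constraint as $(g+X^2+3S)X+3XS=-T$ gives
\begin{equation}\label{int}
X=-\int_0^\infty dt\;e^{-t(g+X^2+3S)}\,T\,e^{-3tS}.
\end{equation}
Let $\Psi$ be a finite combination of states with at most $\nu$ particles, all with $n\ge n_0$. This class is preserved by $e^{-3tS}$, and only the terms of $T$ with $p+q\ge n_0$ act on it. Let $T'$ be the part of those terms that lowers $N$. The Schwarz inequality and $\sum_{p+q=k}(pq)^{-1}\le2(1+\ln k)/k$ give, for any states $\Phi,\Phi'$,
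\[
|\langle\Phi|T'|\Phi'\rangle|\le3\delta\,\|N^{1/2}\Phi\|\,\|N\Phi'\|,\qquad\delta=\sqrt{2(1+\ln n_0)}\,/\,n_0 .
\]
Applying this to $T'$ and its adjoint in (\ref{int}) gives $\|X\Psi\|\le6\delta(\nu+1)^{3/2}\|\Psi\|/g$. For momenta bounded away from zero, $n_0$ is proportional to $L$. On such states the zero mode is therefore $O(\sqrt{\ln L}/L)$. In this ordering it does become a c-number on these states, as argued in \cite{Sri}, but the number is zero however large $\lambda$ is. Collecting the two cases, and using (C) and (\ref{vac2}), we have:

\medskip\noindent
{\bf (E)} {\em If an ordering has $\gamma=0$, every solution obeys $v(g+v^2)=0$ for every $M$. If it has $\gamma>0$, then for every fixed $g$ and all large $M$ there are solutions obeying (\ref{comm}), and $g_c\ge\gamma h\to\infty$. For symmetric ordering all minimizers of the traced energy obey (\ref{comm}) once $h>g$, up to reflection, and any sequence of solutions with bounded $v$ is eventually unstable.}

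\medskip
One might try negative weights $\beta=\gamma=b<0$. Then (\ref{dom}) holds and $\kappa=3-\sqrt{9-6b}$ is negative. By (B), at any fixed $g$ and large $M$ the only solution is the symmetric one, even when $\mu^2<0$.

\section*{ }

{\bf 4.} For each finite number of modes the symmetrically ordered constraint has a symmetry-breaking bifurcation at positive $\mu^2$. It is not the transition of continuum $\phi^4$ theory, which is symmetric at weak coupling and broken at strong coupling \cite{GJS}. In infinite volume, no ordering of the factors places the onset of broken solutions at a finite positive $\lambda/\mu^2$. When $\gamma>0$, holding the threshold fixed would need a further shift of $g$ of order $\ln M$, which would spoil the perturbative mass renormalization. This accounts for the difficulty met in \cite{III}.

Two questions remain open. For $\cA=\{1,\dots,M\}$ and symmetric ordering we have confined $g_c/h$ between $1$ and $3-\sqrt3$, but have not found its limit. We have also not excluded sequences of unstable broken solutions that converge as $M\to\infty$. Prescriptions that solve the classical constraint before quantizing, or that start in the continuum with a c-number background, lie outside our analysis.

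\end{document}
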